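\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper,left=24mm,right=24mm,top=30mm,bottom=30mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\CSp}{CSp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
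\DeclareMathOperator{\Cent}{C}
\DeclareMathOperator{\Z}{Z}

\title[Normalisers of $d$-split Levi subgroups in ${\rm Sp}_{2n}(q)$]{A short proof of Brough's theorem on normalisers of $d$-split Levi subgroups in ${\rm Sp}_{2n}(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Brough describes the stabilisers, under diagonal and field automorphisms, of the characters of the normaliser of a $d$-split Levi subgroup of ${\rm Sp}_{2n}(q)$ that lie above a $d$-cuspidal character. This paper gives a short proof, which needs neither an extension map nor a parametrisation of these characters. An example shows that the cuspidality hypothesis cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

The McKay conjecture and its blockwise refinement, the Alperin--McKay conjecture, compare the characters of a finite group with those of its local subgroups. They were reduced to inductive conditions on simple groups in \cite{IMN} and \cite{SpAM}, and the first has since been proved by Cabanes and Sp\"ath \cite{CSMcKay}. For groups of Lie type, Brough and Sp\"ath \cite{BS} gave a criterion for the inductive Alperin--McKay condition. One of its assumptions concerns the action of diagonal and field automorphisms on the characters of a local subgroup, and the natural candidates for this subgroup are the normalisers of $d$-split Levi subgroups.

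In type $\mathrm C$, the normalisers of Sylow $d$-tori were treated by Cabanes and Sp\"ath \cite{CS}, and those of $1$-split Levi subgroups by Cabanes, Schaeffer Fry and Sp\"ath \cite{CSS}. Brough \cite[Theorem 1.1]{Br} then dealt with all $d$-split Levi subgroups. The purpose of this paper is to give a simpler proof of his theorem.

\begin{thm}\label{thmA}
Let $\bG=\Sp_{2n}(\ol\F_p)\leq\wt\bG=\CSp_{2n}(\ol\F_p)$ for a prime $p$, and let $F_p$ be a Frobenius endomorphism of $\wt\bG$ for an $\F_p$-structure. Put $F=F_p^m$ and $q=p^m$, where $m\geq1$, and let $D$ be the group of automorphisms of $\bG^F$ generated by $F_p$. Given $d\geq1$ and a $d$-split Levi subgroup $\bL$ of $(\bG,F)$, write $N$, $\wt N$ and $\wh N$ for the normalisers of $\bL$ in $\bG^F$, $\wt\bG^F$ and $\bG^F\rtimes D$. Then for every $\psi\in\Irr(N)$ lying above a $d$-cuspidal character of $\bL^F$,
\begin{enumerate}
\item[(i)] $(\wt N\wh N)_\psi=\wt N_\psi\wh N_\psi$, and
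\item[(ii)] $\psi$ extends to $\wh N_\psi$.
\end{enumerate}
\end{thm}

In \cite{Br} this is stated for a suitable $\wt N$-conjugate of $\psi$. The proof there lifts the relative Weyl group to the extended Weyl group, constructs an equivariant extension map for $\bL^F\lhd N$, and studies the normalisers of inertia subgroups in the relative Weyl group, in order to apply \cite[Theorem 4.1]{BS}. All of these steps are replaced here by the following statement. Write $\bL^F=\Sp_{2n_0}(q)\times K$, where $K$ is the product of the general linear or unitary factors.

\begin{thm}\label{thmB}
Let $p$ be odd and let $\lambda_0\times\mu$ be a $d$-cuspidal character of $\Sp_{2n_0}(q)\times K$. There is a decomposition $N_\mu=\Sp_{2n_0}(q)\times N'\times N''$, with factors normalised by $\wt N_\mu$ and $\wh N_\mu$, such that for all $\chi\times\varphi'\times\varphi''\in\Irr(N_\mu\mid\mu)$,
\begin{enumerate}
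\item[(a)] $\varphi'$ is $\wh N_\mu$-invariant, and
\item[(b)] $\varphi''$ is $\wt N_\mu$-invariant.
\end{enumerate}
\end{thm}

Thus field automorphisms act trivially on one factor and diagonal automorphisms act trivially on another, so condition (i) holds on both. The symplectic factor is covered, as it is in \cite{Br}, by the theorem of Cabanes--Sp\"ath and Taylor on $\Irr(\Sp_{2n_0}(q))$. That input cannot be avoided, since it is the case $\bL=\bG$, $d>2n$ of Theorem~\ref{thmA}. Beyond this, only Clifford theory, the Lang--Steinberg theorem and the Deligne--Lusztig description of the characters of general linear and unitary groups are needed.

Two ideas come from earlier work. Lemma~\ref{Cusp} is a form of \cite[Proposition 2.7]{Br}, which adapts a result of Sp\"ath \cite{SpD}; it is proved here in full, along similar lines. The linear character $\nu$ in Proposition~\ref{Diag}, and the special role of central characters of order two, appear in \cite[Section 5]{Br}. What shortens the argument is that $\nu$ need not be computed on the factor $N'$, where it can be non-trivial, because part (a) applies there. The extension map of \cite[Theorem 1.2]{Br}, which has applications of its own, is neither used nor reproved.

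Section~\ref{Prelim} fixes notation and states the quoted results. Section~\ref{Levi} describes $\bL$ and its normaliser through the natural module. Section~\ref{Inertia} proves the two theorems and ends with an example showing that Theorem~\ref{thmA} fails without cuspidality.

\section{Preliminary results}\label{Prelim}

Throughout, $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. A character is called \emph{real} if its values are real. For $d$-tori, order polynomials and Lusztig induction see \cite{GM}. Recall that $\lambda\in\Irr(\bL^F)$ is \emph{$d$-cuspidal} if its Lusztig restrictions to all proper $d$-split Levi subgroups of $\bL$ vanish.

\subsection{Semi-isometries}\label{Semi}

Let $(V,\langle\ ,\ \rangle)$ be the natural module of $\bG$. By the Lang--Steinberg theorem there is a symplectic basis of $V$ in which $F_p$ acts on $\bG$ by raising matrix entries to the $p$th power. The corresponding coordinatewise maps on $V$ are also denoted by $F_p$ and $F$, so that $F(x)=FxF^{-1}$ for $x\in\bG$.

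Let $U\leq V$ be non-degenerate and $F$-stable. The group $\Sp(U)$ is regarded as a subgroup of $\bG$ acting trivially on $U^\perp$. A \emph{semi-isometry} of $U$ of degree $j\geq0$ is an additive bijection $y\colon U\to U$ that commutes with $F$ and satisfies
\[
y(au)=a^{p^j}y(u),\qquad \langle yu,yv\rangle=\langle u,v\rangle^{p^j}\qquad(a\in\ol\F_p,\ u,v\in U).
\]
Two semi-isometries of the same degree differ by an element of $\Sp(U)^F$. Comparison with the coordinatewise $p^j$th power map in a symplectic basis of $U^F$ shows that $y$ acts on $\Sp(U)^F$ as an inner automorphism times a field automorphism. The elements of $\bG^F\rtimes D$ are represented by the semi-isometries $hF_p^j$ of $V$, where $h\in\bG^F$.

\subsection{Characters of symplectic groups}

The next result is \cite[Theorem 3.1]{CS}, and was proved independently in \cite{Ta}.

\begin{thm}\label{Global}
Let $q$ be odd and $\chi\in\Irr(\Sp_{2r}(q))$. If $\chi^\delta=\chi^\sigma$ for an automorphism $\delta$ induced by $\CSp_{2r}(q)$ and a field automorphism $\sigma$, then $\chi^\delta=\chi$.
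\end{thm}

For $r=1$ this can be read off the character table. The characters moved by $\delta$ form two pairs, and the members of each pair differ on the $\sigma$-fixed element $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.

\subsection{Characters of general linear and unitary groups}

For a prime power $Q$ and $\epsilon=\pm1$, let $\GL_s(\epsilon Q)$ denote $\GL_s(Q)$ if $\epsilon=1$ and $\GU_s(Q)$ if $\epsilon=-1$. This group is identified with its dual.

\begin{thm}\label{TypeA}
Let $\theta\in\Irr(\GL_s(\epsilon Q))$ lie in the Lusztig series of the semisimple element $t$. Divide the eigenvalues of $t$, counted with multiplicity, into orbits under $\xi\mapsto\xi^{\epsilon Q}$, of lengths $k_1,\dots,k_a$.
\begin{enumerate}
\item[(a)] $\theta$ is a constituent of a Deligne--Lusztig character of a maximal torus with order polynomial $\prod_{i=1}^a(X^{k_i}-\epsilon^{k_i})$.
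\item[(b)] $\ol\theta$ lies in the Lusztig series of $t^{-1}$.
\item[(c)] If $\det t=1$, then $\theta$ is trivial on the centre.
\end{enumerate}
\end{thm}

These facts are contained in the classical formula
\[
\theta=\pm|W_t|^{-1}\sum_{w\in W_t}\rho(w)R_{\bT_w}(\hat t),
\]
see \cite{LS} or \cite[Section 15.4]{DM}. Here $W_t$ is the Weyl group of the centraliser of $t$, $\rho\in\Irr(W_t)$, and the tori are labelled so that $\bT_1$ is the one in (a). The multiplicity of $\theta$ in $R_{\bT_1}(\hat t)$ is $\pm\rho(1)$. Complex conjugation inverts $\hat t$, and the central character of $\theta$ is the restriction of $\hat t$ to the centre, which corresponds to $\det t$ under duality.

\section{Structures associated to $d$-split Levi subgroups}\label{Levi}

\subsection{Weight spaces}

Set $d_0=d$ and $\epsilon=1$ if $d$ is odd, and $d_0=d/2$ and $\epsilon=-1$ if $d$ is even. Write $\bL=\Cent_\bG(\bS)$ for a $d$-torus $\bS$ with character lattice $\Lambda$. Let $V_\alpha$ be the weight space of $\alpha\in\Lambda$ in $V$, and let $\Omega$ be the set of non-zero weights that occur. The form pairs $V_\alpha$ perfectly with $V_{-\alpha}$ and makes it orthogonal to all other weight spaces. The group $\bL$ is the stabiliser in $\bG$ of all weight spaces, so
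\[
\bL=\Sp(V_0)\times\prod_{\{\pm\alpha\}\subseteq\Omega}\GL(V_\alpha).
\]

The endomorphism $F$ acts on $\Lambda$ as $q\gamma^{-1}$ for some $\gamma$ of finite order, and then $FV_\alpha=V_{\gamma\alpha}$. Since $\bS$ is a $d$-torus, $\Phi_d(\gamma)=0$. Hence $\Lambda\otimes\mathbb Q$ is a vector space over the $d$th cyclotomic field, with $\gamma$ acting as a primitive $d$th root of unity. In particular $\gamma^{d_0}=\epsilon$, and the group of roots of unity
\[
C=\langle\gamma,-1\rangle=\{\pm\gamma^j\mid0\leq j<d_0\}
\]
is cyclic of order $2d_0$ and acts freely on $\Omega$.

\begin{notation}
A \emph{component} is a subspace $B=\bigoplus_{c\in C}V_{c\alpha}$ with $\alpha\in\Omega$, and its \emph{rank} is $\dim V_\alpha$. Components are non-degenerate and $F$-stable, and $V$ is the orthogonal sum of $V_0$ and the components. For a sum $U$ of components set
\[
\bL(U)=\bL\cap\Sp(U),\qquad L(U)=\bL(U)^F,\qquad N(U)=N\cap\Sp(U).
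\]
\end{notation}

If $B$ has rank $s$, then $\bL(B)$ is a direct product of $d_0$ copies of $\GL_s$, permuted cyclically by $F$. The map $F^{d_0}$ stabilises $V_\alpha$ if $\epsilon=1$, and exchanges it with its dual $V_{-\alpha}$ if $\epsilon=-1$. Projection onto one copy therefore gives
\[
L(B)\cong\GL_s(\epsilon q^{d_0}).
\]
As usual for restriction of scalars, this identifies the maximal tori and Deligne--Lusztig characters on the two sides, with $X^{d_0}$ in place of $X$ in the order polynomials for $(\bL(B),F)$. In the notation of the introduction, $\Sp_{2n_0}(q)=\Sp(V_0)^F$ and $K=\prod_BL(B)$.

\subsection{The normaliser}

\begin{lm}\label{Norm}
A semi-isometry of $V$ normalises $\bL$ if and only if it permutes the spaces $V_\alpha$, $\alpha\in\Omega$. In that case it stabilises $V_0$, and its action on $\Omega$ commutes with $C$. In particular it permutes the components.
\end{lm}

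\begin{proof}
The weight spaces that occur are pairwise non-isomorphic irreducible $\bL$-modules, so the $V_\alpha$ with $\alpha\in\Omega$ are exactly the totally isotropic irreducible submodules. They determine $V_0$, as their orthogonal complement, and hence $\bL$. This proves the equivalence. The action on $\Omega$ commutes with $\gamma$ because semi-isometries commute with $F$, and with $-1$ because they preserve orthogonality.
\end{proof}

The group $\Sp(V_0)\times\prod_B\Z(\bL(B))$ is connected and $F$-stable, and it contains $-1$. By the Lang--Steinberg theorem there is an element
\begin{equation}\label{g}
g\in\Sp(V_0)\times\prod_B\Z(\bL(B))\quad\text{with}\quad F(g)=-g,
\end{equation}
which is fixed from now on. It normalises $N$, centralises $K$ and stabilises every weight space.

\begin{lm}\label{Tilde}
Every element of $\wt N$ is a scalar multiple of an element of $N\cup gN$. If $p=2$, it is a scalar multiple of an element of $N$.
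\end{lm}

\begin{proof}
Write $x\in\wt N$ as a scalar multiple of some $h\in\bG$. Then $h$ normalises $\bL$, and $h^{-1}F(h)$ is a scalar in $\bG$. So either $F(h)=h$ and $h\in N$, or $p$ is odd, $F(h)=-h$ and $g^{-1}h\in N$.
\end{proof}

\subsection{Real characters of the factors}

\begin{lm}\label{Odd}
Let $B$ be a component. If $\theta\in\Irr(L(B))$ is not real, then $N(B)_\theta/L(B)$ has odd order.
\end{lm}

\begin{proof}
The group $N(B)/L(B)$ acts faithfully on the weights of $B$, commuting with the regular action of the abelian group $C$. It therefore acts as a subgroup of $C$. If $N(B)_\theta/L(B)$ has even order, some $x\in N(B)_\theta$ acts as the unique involution $-1$ of $C$. For $l\in L(B)$, the action of $l^x$ on each $V_\alpha\leq B$ is then similar to that of $l$ on the dual space $V_{-\alpha}$, and so to that of $l^{-1}$ on $V_\alpha$. Thus $l^x$ and $l^{-1}$ are conjugate in $\bL(B)$. As centralisers in $\bL(B)$ are connected, they are conjugate in $L(B)$. Hence $\theta(l)=\theta(l^x)=\ol{\theta(l)}$.
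\end{proof}

Cuspidality is used only through the next lemma.

\begin{lm}\label{Cusp}
Let $B$ be a component of rank $s\geq2$. If $\theta\in\Irr(L(B))$ is real and $d$-cuspidal, then $\theta$ is trivial on $\Z(L(B))$.
\end{lm}

\begin{proof}
Take $t$ and $k_1,\dots,k_a$ as in Theorem~\ref{TypeA}. Then $\theta$ is a constituent of some $R_\bT^{\bL(B)}(\hat t)$, where $\bT$ has order polynomial $\prod_{i=1}^a(X^{d_0k_i}-\epsilon^{k_i})$. Each of these $a$ factors is divisible by $\Phi_d$, whereas the order polynomial $X^{d_0}-\epsilon$ of $\Z(\bL(B))$ is square-free. If $a\geq2$, the Sylow $d$-torus of $\bT$ is therefore not central, and its centraliser is a proper $d$-split Levi subgroup $\bM$ of $\bL(B)$ containing $\bT$. By transitivity of Lusztig induction,
\[
0\neq\langle\theta,R_\bT^{\bL(B)}(\hat t)\rangle=\langle{}^*R_\bM^{\bL(B)}(\theta),R_\bT^\bM(\hat t)\rangle,
\]
which contradicts cuspidality.

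So the eigenvalues of $t$ form a single orbit, of length $s\geq2$, and none of them is $\pm1$. As $\theta$ is real, $t$ is conjugate to $t^{-1}$. The eigenvalues thus fall into pairs $\{\xi,\xi^{-1}\}$, so $\det t=1$ and Theorem~\ref{TypeA}(c) applies.
\end{proof}

\section{The action of automorphisms on inertial subgroups}\label{Inertia}

In the next two propositions $p$ is odd, $U$ is a sum of components, and $\mu=\prod_{B\leq U}\mu_B$ is an irreducible character of $L(U)=\prod_{B\leq U}L(B)$.

\subsection{Diagonal automorphisms}

\begin{prop}\label{Diag}
Assume that every real $\mu_B$ is trivial on $\Z(L(B))$. Then the element $g$ from \eqref{g} normalises $I:=N(U)_\mu$ and fixes every $\varphi\in\Irr(I\mid\mu)$.
\end{prop}

\begin{proof}
Work inside $\Sp(U)$, replacing $g$ by its restriction to $U$. Set $\bZ=\Z(\bL(U))$, and let $\omega$ be the linear character of $\bZ^F$ below $\mu$. It is $I$-invariant. For $x\in I$ the commutator $[x,g]=(g^{-1})^xg$ lies in $\bZ$, and it is $F$-fixed because $F(g)=-g$. Hence $x^g=x[x,g]\in I$ and
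\[
\varphi(x^g)=\varphi(x)\nu(x),\qquad\text{where }\nu(x):=\omega([x,g]).
\]
The identity $[xx',g]=[x,g]^{x'}[x',g]$ shows that $\nu$ is a linear character of $I$, and it is trivial on $L(U)$. Moreover $\nu(x)^2=\omega([x,g^2])=1$, as $g^2\in\bZ^F$. It remains to show that $\nu(x)=1$. This is done by induction on the number of components moved by $x$.

If $x$ stabilises every component, it is the product of its restrictions $x_B\in N(B)_{\mu_B}$. When $\mu_B$ is not real, $\nu(x_B)=1$ by Lemma~\ref{Odd}, since $\nu^2=1$. When $\mu_B$ is real, $\nu(x_B)=1$ by the assumption, since $[x_B,g]\in\Z(L(B))$.

Now suppose that $xB=B'\neq B$. Let $\pi$ act as $x$ on $B$, as $x^{-1}$ on $B'$, and trivially on the other components. As $x$ carries $\mu_B$ to $\mu_{B'}$, the involution $\pi$ lies in $I$. The commutator $[\pi,g]$ acts trivially on the components other than $B$ and $B'$, and is inverted by $\pi$. So it equals $z(z^\pi)^{-1}$, where $z\in\bZ^F$ is its $B$-part, and $\nu(\pi)=\omega(z)\omega(z^\pi)^{-1}=1$. Finally, $\pi x$ stabilises $B$ and every component stabilised by $x$. By induction $\nu(x)=\nu(\pi x)=1$.
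\end{proof}

\subsection{Field automorphisms}

If $B$ has rank one, then $L(B)$ is cyclic and has a unique character of order two.

\begin{prop}\label{Field}
Assume that every component $B\leq U$ has rank one and that every $\mu_B$ has order two. Let $y$ be a semi-isometry of $U$ that permutes the weight spaces in $U$. Then $y$ fixes $\mu$ and every $\varphi\in\Irr(N(U)\mid\mu)$.
\end{prop}

\begin{proof}
Any such $y$ permutes the groups $L(B)$ and so fixes $\mu$. In particular the linear character $\mu$ is $N(U)$-invariant, and $\varphi(lx)=\mu(l)\varphi(x)$ for $l\in L(U)$ and $x\in N(U)$.

For a weight $\alpha$ of $U$, call $(u,u')\in V_\alpha\times V_{-\alpha}$ \emph{adapted} if $\langle u,u'\rangle=1$ and
\[
(F^{d_0}u,F^{d_0}u')=\begin{cases}(u,u')&\text{if $d$ is odd},\\(u',-u)&\text{if $d$ is even}.\end{cases}
\]
Adapted pairs exist. Indeed, a non-zero $u\in V_\alpha$ can be rescaled so that $F^{d_0}u=u$ if $d$ is odd, or $\langle u,F^{d_0}u\rangle=1$ if $d$ is even. Take the unique $u'\in V_{-\alpha}$ with $\langle u,u'\rangle=1$. Then $F^{d_0}u$ has the required value, and $\langle F^{d_0}u,F^{d_0}u'\rangle=1$ forces the required value of $F^{d_0}u'$.

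Choose one adapted pair $(u_B,u'_B)$ in each component $B\leq U$. The vectors $F^ju_B$ and $F^ju'_B$ with $0\leq j<d_0$ form a symplectic basis $\mathcal B$ of $U$, with one vector in each weight space, and $F$ permutes $\pm\mathcal B$. Hence the map $\tau$ that raises coordinates with respect to $\mathcal B$ to the $p$th power commutes with $F$. It is a semi-isometry of degree one stabilising every weight space. The main point is that
\begin{equation}\label{Suppl}
N(U)=L(U)\,\Cent_{N(U)}(\tau).
\end{equation}

To see this, observe that if $(u,u')$ is adapted, then so are $(Fu,Fu')$ and $(u',-u)$. Therefore every weight space in $U$ contains the first member of an adapted pair of vectors from $\pm\mathcal B$. Given $x\in N(U)$, choose such a pair $(v_B,v'_B)$ with $v_B$ on the line spanned by $xu_B$, for each $B$. Define a linear map $c$ by
\[
c(F^ju_B)=F^jv_B,\qquad c(F^ju'_B)=F^jv'_B\qquad(0\leq j<d_0).
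\]
By Lemma~\ref{Norm}, $c$ permutes the weight spaces in the same way as $x$. It sends $\mathcal B$ to a symplectic basis, and it commutes with $F$ because the pairs on both sides are adapted. So $c\in N(U)$ and $x\in L(U)c$. As $c$ permutes $\pm\mathcal B$, it commutes with $\tau$. This proves \eqref{Suppl}.

For $l\in L(U)$ and $c\in\Cent_{N(U)}(\tau)$ it follows that
\[
\varphi((lc)^\tau)=\mu(l^\tau)\varphi(c)=\mu(l)\varphi(c)=\varphi(lc).
\]
Thus $\tau$ fixes $\varphi$. If $y$ has degree $j$, then $y\in N(U)\tau^j$, so $y$ fixes $\varphi$ as well.
\end{proof}

\subsection{The proofs of Theorems \ref{thmA} and \ref{thmB}}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Write $\mu=\prod_B\mu_B$. Each $\mu_B$ is $d$-cuspidal, as Lusztig restriction is compatible with direct products. Let $U'$ be the sum of those components $B$ for which $\mu_B$ is real and non-trivial on $\Z(L(B))$, and let $U''$ be the sum of the others. Write $\mu=\mu'\times\mu''$ accordingly. By Lemma~\ref{Cusp} every $B\leq U'$ has rank one, and so $\mu_B$ has order two. Thus Proposition~\ref{Field} applies to $(U',\mu')$, while Proposition~\ref{Diag} applies to $(U'',\mu'')$.

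An element of $\wh N_\mu$ permutes the components, and the characters $\mu_B$ with them. It therefore stabilises $V_0$, $U'$ and $U''$. In particular
\[
N_\mu=\Sp(V_0)^F\times N'\times N'',\qquad\text{where }N'=N(U')\text{ and }N''=N(U'')_{\mu''},
\]
and $\wh N_\mu$ normalises each factor. As $g$ centralises $K$, Lemma~\ref{Tilde} shows that $\wt N_\mu$ acts on $N$ through $N_\mu\cup gN_\mu$, so it also normalises each factor. Now (a) follows from Proposition~\ref{Field} and (b) from Proposition~\ref{Diag}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The quotient $\wh N_\psi/N$ embeds in the cyclic group $D$, so (ii) holds by \cite[Corollary 11.22]{Is}.

For (i) it suffices to show that $\psi^x=\psi^y$, with $x\in\wt N$ and $y\in\wh N$, implies $\psi^x=\psi$. Multiplying $x$ or $y$ by an element of $N$ affects neither statement. By Lemma~\ref{Tilde} it can thus be assumed that $p$ is odd and that $x$ is a scalar multiple of $g$.

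Let $\lambda_0\times\mu$ be a $d$-cuspidal character of $\Sp(V_0)^F\times K$ below $\psi$. As $x$ fixes $\mu$, the character $\psi^x=\psi^y$ lies above both $\mu$ and $\mu^y$. These are then $N$-conjugate, so it can be assumed that $y$ fixes $\mu$ too. Let $\varphi\in\Irr(N_\mu\mid\mu)$ be the Clifford correspondent of $\psi$ with respect to $K\lhd N$. Uniqueness of the Clifford correspondent gives $\varphi^x=\varphi^y$. Writing $\varphi=\chi\times\varphi'\times\varphi''$ as in Theorem~\ref{thmB}, this means
\[
\chi^x=\chi^y,\qquad(\varphi')^x=(\varphi')^y,\qquad(\varphi'')^x=(\varphi'')^y.
\]
Hence $x$ fixes $\varphi'$ by Theorem~\ref{thmB}(a), and it fixes $\varphi''$ by Theorem~\ref{thmB}(b). On $\Sp(V_0)^F$ the element $x$ acts as an element of $\CSp_{2n_0}(q)$, while $y$ acts as an inner automorphism times a field automorphism by Section~\ref{Semi}. So $x$ fixes $\chi$ by Theorem~\ref{Global}. Therefore $x$ fixes $\varphi$, and with it $\psi=\Ind_{N_\mu}^N(\varphi)$.
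\end{proof}

\begin{rem}
The proof needs no assumption on $\lambda_0$, and requires of $\mu$ only the conclusion of Lemma~\ref{Cusp}. The following example shows that some assumption on $\mu$ is necessary.

Let $p$ be odd, $F_p$ the standard Frobenius endomorphism, $q=p^2$ and $d=1$. Take the standard Levi subgroup $\bL=\GL_3\times\GL_3$ of $\Sp_{12}$. Then $N=M\wr\mathfrak S_2$, where $M\leq\Sp_6(q)$ is generated by $\GL_3(q)$ and the block matrix $w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Choose $\zeta\in\ol\F_p$ with $\zeta^{q-1}=-1$, and let $g$ be the scalar $\zeta$ in both factors $\GL_3$, so that $\zeta g\in\wt N$. Then $g$ and $F_p$ act in the same way on both copies of $M$, centralise $\mathfrak S_2$, and induce commuting involutions on $\Irr(M)$.

Let $\kappa$ generate $\Irr(\F_q^\times)$ and let $\eta\in\Irr(\F_q^\times)$ have order two. The irreducible principal series character $\theta$ of $\GL_3(q)$ defined by $(\eta,\kappa,\kappa^{-1})$ is real, has central character $\eta$, and is not fixed by $F_p$. Let $\vartheta$ be an extension of $\theta$ to $M$. The commutator $[w,g]$ is the scalar $\zeta^2\in\GL_3(q)$, and $\eta(\zeta^2)=-1$. So $\vartheta^g$ is the other extension of $\theta$. Consequently
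\[
\psi=\Ind_{M\times M}^N(\vartheta\times\vartheta^{gF_p})
\]
is irreducible and is fixed by $gF_p$ but not by $g$. The same holds for $\psi^g$, so condition (i) fails for both $\wt N$-conjugates of $\psi$.
\end{rem}

\end{document}
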